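\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\conv}{\operatorname{conv}}

\title[Thermomechanical Cucker--Smale flocking on digraphs]
{A short proof of flocking for the continuous and discrete
thermomechanical Cucker--Smale models on general digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Digraph, flocking, stochastic matrices, Euler scheme,
thermomechanical Cucker--Smale model}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the flocking theorems of Dong, Ha and
Kim for the thermomechanical Cucker--Smale (TCS) models on a digraph with a
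spanning tree. In the discrete model, the temperature, its reciprocal, and the
ratio of velocity to temperature are each updated by convex combinations, the
last one up to a scalar factor. A single contraction lemma then gives all the
estimates. After a cut-off of the communication weights, these estimates hold
for arbitrary initial data. Hence no bootstrap argument is needed, and the
continuous theorem follows by letting the time-step tend to zero. We recover the
original decay rates under weaker conditions on the initial data and the
time-step.
\end{abstract}

\maketitle

\section{Introduction}

Birds in a flock and fish in a school settle on a common velocity, although each
individual responds only to some of the others. The model of Cucker and Smale
\cite{CS} describes this behavior by a weighted averaging of velocities. Ha and
Ruggeri \cite{HR} derived from the theory of gas mixtures an extension in which
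every particle also carries a temperature. Let $x_i,v_i\in\bbr^d$ and
$\theta_i>0$ be the position, velocity and temperature of particle
$i\in\{1,\dots,N\}$. On a directed network, the continuous TCS model reads
\begin{equation}\label{cont}
\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\frac1N\sum_{j=1}^N\chi_{ij}\phi(\|x_i-x_j\|)
  \Big(\frac{v_j}{\theta_j}-\frac{v_i}{\theta_i}\Big),\\
\dot\theta_i&=\frac1N\sum_{j=1}^N\chi_{ij}\zeta(\|x_i-x_j\|)
  \Big(\frac1{\theta_i}-\frac1{\theta_j}\Big),
\end{aligned}
\end{equation}
with initial data $(x_i^{in},v_i^{in},\theta_i^{in})$, $\theta_i^{in}>0$. Here
$\chi_{ij}=1$ if particle $i$ receives information from particle $j$, and
$\chi_{ij}=0$ otherwise. The standing assumptions are those of \cite{DHK}. The
digraph of $\chi=(\chi_{ij})$ has a spanning tree, and $\chi_{ii}=1$ for all
$i$. The weights $\phi,\zeta:[0,\infty)\to(0,\infty)$ are Lipschitz continuous
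and non-increasing, and we put
\[
\kappa_1:=\phi(0),\qquad \kappa_2:=\zeta(0).
\]
Since there is nothing to prove for one particle, we take $N\ge2$. Equal initial
temperatures reduce \eqref{cont} to the Cucker--Smale model, whose flocking on
general digraphs was established by Dong and Qiu \cite{DQ}.

Write $X=(x_i)$, $V=(v_i)$, $\Theta=(\theta_i)$ and $y=(X,V,\Theta)$, and
abbreviate \eqref{cont} as $\dot y=G(y)$. The discrete TCS model with time-step
$h>0$ is the explicit Euler scheme
\begin{equation}\label{disc}
y[t+1]=y[t]+hG(y[t]),\quad t=0,1,2,\dots,\qquad y[0]=y^{in}.
\end{equation}
For a family $Z=(z_1,\dots,z_N)$ of vectors or numbers, let
$\D(Z):=\max_{i,j}\|z_i-z_j\|$ be its diameter.

\begin{definition}[\cite{HKR,HR}]
A solution of \eqref{cont} or \eqref{disc} exhibits \emph{mono-cluster flocking}
if $\D(X)$ stays bounded, while $\D(V)$ and $\D(\Theta)$ tend to zero as
$t\to\infty$.
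\end{definition}

Dong, Ha and Kim \cite{DHK} found explicit sufficient conditions for
mono-cluster flocking in both models, together with exponential decay estimates;
see Theorem~\ref{T-DHK} below. Our two results, Theorems \ref{T-disc} and
\ref{T-cont}, contain theirs. We keep their order of estimates, namely
temperatures, velocities and then positions. The proof becomes short for three
reasons.

First, we use convex combinations in place of estimates at extremal indices. In
particular, the stochastic matrix that averages the velocities also averages the
ratios $v_i/\theta_i$; see \eqref{key}. This bounds the velocities in a few
lines and replaces the quadratic estimates of \cite[Appendix A]{DHK}.

Second, the errors caused by unequal temperatures are contracted by the same
matrices as the initial velocities. One convolution inequality therefore
controls both $\D(V)$ and $\D(X)$. The one-step estimate of
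\cite[Appendix B]{DHK} and the perturbed contraction inequality
\cite[Lemma 2.2]{DHK} are not needed.

Third, we freeze the weights beyond the expected size of the flock. The discrete
estimates then hold for all initial data and pass to the limit $h\to0$. This
removes the bootstrap arguments and the whole separate analysis of \eqref{cont}
by state-transition matrices and differential inequalities.

Section~\ref{sec2} contains the contraction lemma, the constants, and a
discussion of earlier work. We treat the discrete model in Section~\ref{sec3}
and deduce the continuous result in Section~\ref{sec4}. Section~\ref{sec5} is a
short summary.

\medskip
\noindent\textbf{Notation.} The norm $\|\cdot\|$ is Euclidean, and inequalities
between matrices are entrywise. A matrix $P$ acts on a family $Z$ by
$(PZ)_i=\sum_jP_{ij}z_j$. It is \emph{stochastic} if $P\ge0$ and its rows sum to
one. The convex hull of $z_1,\dots,z_N$ is denoted by $\conv Z$; its diameter is
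$\D(Z)$. Empty matrix products equal $I$, $0^0=1$, and $m\lambda^{m-1}=0$ for
$m=0$.

\section{Preliminaries}\label{sec2}

\subsection{Directed graphs}
The digraph of $\chi$ has an arc from $j$ to $i$ when $\chi_{ij}=1$. Having a
spanning tree means that all vertices can be reached from one vertex. Let
$\gamma$ be the least integer such that some vertex $r$ reaches every vertex
along at most $\gamma$ arcs, and fix such an $r$. This is the smallest depth
$\gamma_g$ of \cite{DHK}. Using the loop at $r$, we can lengthen each of these
paths to a walk of exactly $\gamma$ arcs. Hence
\begin{equation}\label{root}
(\chi^\gamma)_{ir}\ge1\quad\text{for all } i.
\end{equation}

\subsection{Products of stochastic matrices}
\begin{lemma}\label{L-contr}
Let $q>0$ and $p\le1$, and suppose that $q\chi_{ij}\le c_{ij}[t]\le p/N$ for all
$i,j,t$. Define matrices $P_t$ by
\[
(P_tZ)_i:=z_i+\sum_jc_{ij}[t](z_j-z_i).
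\]
Then each $P_t$ is stochastic. Moreover, for integers $n\ge\gamma$ and
$t\ge s\ge0$,
\[
\D(P_{t-1}\cdots P_sZ)\le(1-\varepsilon)^{\lfloor(t-s)/n\rfloor}\D(Z),
\qquad
\varepsilon:=\binom n\gamma(1-p)^{n-\gamma}q^\gamma\in[0,1].
\]
\end{lemma}

\begin{proof}
The rows of $P_t$ sum to one, and $P_t\ge(1-p)I+q\chi\ge0$. Thus $P_t$ is
stochastic, and it does not increase diameters because $(P_tZ)_i\in\conv Z$. A
product $\Pi$ of $n$ such matrices is stochastic, and the binomial formula gives
\[
\Pi\ge\big((1-p)I+q\chi\big)^n\ge\varepsilon\chi^\gamma .
\]
By \eqref{root}, $1\ge\Pi_{ir}\ge\varepsilon$ for all $i$. So every $(\Pi Z)_i$
lies in the set $\varepsilon z_r+(1-\varepsilon)\conv Z$, whose diameter is
$(1-\varepsilon)\D(Z)$. It remains to group the factors of $P_{t-1}\cdots P_s$
into $\lfloor(t-s)/n\rfloor$ blocks of length $n$ and a remainder.
\end{proof}

\subsection{Coldness, constants and cut-off}
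As in \cite{DHK}, we call $\beta_i:=1/\theta_i$ the coldness, and we set
\[
\B:=(\beta_i),\qquad u_i:=\beta_iv_i,\qquad U:=(u_i),\qquad
\beta_L:=\min_i\beta_i^{in},\qquad \beta_U:=\max_i\beta_i^{in}.
\]
Fix $x^\infty>0$. For the \emph{continuous} model, fix $\delta>0$, write
$m:=\lfloor t/\delta\rfloor$, and put
\begin{equation}\label{ab-cont}
a:=\frac{e^{-\delta\kappa_2\beta_U^2}}{\gamma!}
   \Big(\frac{\delta\beta_L^2\zeta(x^\infty)}N\Big)^\gamma,\qquad
b:=\frac{e^{-\delta\kappa_1\beta_U}}{\gamma!}
   \Big(\frac{\delta\beta_L\phi(x^\infty)}N\Big)^\gamma .
\end{equation}
For the \emph{discrete} model, fix an integer $n\ge\gamma$, write $\delta:=nh$
and $m:=\lfloor t/n\rfloor$, and put
\begin{equation}\label{ab-disc}
\begin{aligned}
a&:=\binom n\gamma(1-h\kappa_2\beta_U^2)^{n-\gamma}
   \Big(\frac{h\beta_L^2\zeta(x^\infty)}N\Big)^\gamma,\\
b&:=\binom n\gamma(1-h\kappa_1\beta_U)^{n-\gamma}
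   \Big(\frac{h\beta_L\phi(x^\infty)}N\Big)^\gamma .
\end{aligned}
\end{equation}
In the discrete case we always assume
\begin{equation}\label{step}
h\kappa_2\beta_U^2\le1,\qquad h\kappa_1\beta_U\le1,\qquad a,b>0.
\end{equation}
Positivity of $a$ and $b$ is automatic if the first two inequalities are strict.
It is also implicit in \cite{DHK}, whose hypothesis divides by $a$ and $b$. For
either model, define
\begin{gather*}
\lambda:=1-\min\{a,b\},\qquad
R:=\frac{\max_i\|u_i^{in}\|}{\beta_L}
   \exp\Big(\frac{\delta\kappa_2\beta_U\D(\B^{in})}a\Big),\\
L:=\D(X^{in})+\frac\delta b
   \Big(\D(V^{in})+\frac{2\delta\kappa_1R}a\,\D(\B^{in})\Big).
\end{gather*}
Our sufficient condition for flocking will be $L\le x^\infty$.

The \emph{cut-off models} are \eqref{cont} and \eqref{disc} with $\phi(s)$ and
$\zeta(s)$ replaced by
\[
\hat\phi(s):=\phi(\min\{s,x^\infty\}),\qquad
\hat\zeta(s):=\zeta(\min\{s,x^\infty\}).
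\]
These weights are Lipschitz continuous, with values in
$[\phi(x^\infty),\kappa_1]$ and $[\zeta(x^\infty),\kappa_2]$, respectively. A
solution of a cut-off model that satisfies $\D(X)\le x^\infty$ at all times also
solves the original model.

\subsection{Previous results}
On the complete graph, flocking for the TCS model was studied in \cite{HR,HKR}
in continuous time and in \cite{HKL} in discrete time. For general digraphs,
Theorems 3.1 and 4.1 of \cite{DHK} read as follows in our notation.

\begin{theorem}[Dong--Ha--Kim]\label{T-DHK}
Consider either \eqref{cont}, or \eqref{disc} with
\[
h\le\min\Big\{\frac1{\kappa_2\beta_U^2},\
\frac{\beta_L}{2\kappa_1\beta_U^2}\Big\}.
\]
Suppose that
\begin{equation}\label{old}
\D(X^{in})+\frac{\delta}{b}\D(V^{in})
+\delta^2\kappa_1R\,\D(\B^{in})
\Big(\frac{\sqrt2N}{\min\{a,b\}^2}+\frac2a\Big)\le x^\infty .
\end{equation}
Then, at every time $t$, we have $\D(X)\le x^\infty$,
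$\D(\B)\le(1-a)^m\D(\B^{in})$, and
\[
\D(V)\le(1-b)^m\D(V^{in})
+\delta\kappa_1R\,\D(\B^{in})\big(2(1-a)^m+\sqrt2N\,m\lambda^{m-1}\big).
\]
\end{theorem}

The constants $a,b,R$ above are those of \cite{DHK}, where $a$ and $b$ appear as
$C_1\zeta(x^\infty)^\gamma$ and $C_2\phi(x^\infty)^\gamma$, with $D_1,D_2$ in
place of $C_1,C_2$ in discrete time. We also take from that paper the variable
$u_i$, the form \eqref{beta} of the coldness equation, the splitting
\eqref{split}, and the binomial lower bound in Lemma~\ref{L-contr}. The
convergence of the discrete hypothesis to the continuous one as $h\to0$ is
remarked there too, although the two theorems are proved separately.

Contraction by a stochastic matrix with a positive column is the classical
argument of Markov and Doeblin \cite{Se}. For its use on rooted digraphs see
\cite{CMA}, and compare \cite[Proposition 1]{DQ}. For models without
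temperature, other approaches use Markov jump processes \cite{Co} or propagate
bounds along paths from the root \cite{DHK2,CCP}. Cut-offs and Euler polygons
are standard tools in ordinary differential equations, and the passage from
discrete to continuous Cucker--Smale dynamics is studied in \cite{HZ}. None of
these results is assumed below.

\section{Emergent dynamics of the discrete model}\label{sec3}

In the first two subsections, $(X,V,\Theta)$ solves the discrete \emph{cut-off}
model under \eqref{step}, with arbitrary initial data. We often omit the
argument $[t]$ and mark values at time $t+1$ by a superscript $+$. Put
\[
\phi_{ij}:=\frac hN\chi_{ij}\hat\phi(\|x_i-x_j\|),\qquad
\zeta_{ij}:=\frac hN\chi_{ij}\hat\zeta(\|x_i-x_j\|).
\]
Then the model is
\begin{equation}\label{short}
x_i^+=x_i+hv_i,\qquad
v_i^+=v_i+\sum_j\phi_{ij}(u_j-u_i),\qquad
\theta_i^+=\theta_i+\sum_j\zeta_{ij}(\beta_i-\beta_j).
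\end{equation}

\subsection{Temperature alignment}
\begin{proposition}\label{P-temp}
For all $i$ and $t$, we have $\beta_L\le\beta_i[t]\le\beta_U$ and
\begin{equation}\label{EB}
\D(\B)\le(1-a)^m\D(\B^{in}).
\end{equation}
\end{proposition}

\begin{proof}
Since $\beta_i-\beta_j=\beta_i\beta_j(\theta_j-\theta_i)$, we can write
\[
\theta_i^+=\theta_i+\sum_j\beta_i\beta_j\zeta_{ij}(\theta_j-\theta_i).
\]
If all $\theta_j$ lie in $[1/\beta_U,1/\beta_L]$, then
$\sum_j\beta_i\beta_j\zeta_{ij}\le h\kappa_2\beta_U^2\le1$, so $\theta_i^+$ is a
convex combination of them. The first claim follows by induction. Next,
$\beta_i^+-\beta_i=\beta_i\beta_i^+(\theta_i-\theta_i^+)$ gives
\begin{equation}\label{beta}
\beta_i^+=\beta_i+\sum_j\beta_i\beta_i^+\zeta_{ij}(\beta_j-\beta_i).
\end{equation}
Lemma~\ref{L-contr} applies with $c_{ij}=\beta_i\beta_i^+\zeta_{ij}$,
$p=h\kappa_2\beta_U^2$ and $q=h\beta_L^2\zeta(x^\infty)/N$. For these values
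$\varepsilon=a$, which proves \eqref{EB}.
\end{proof}

\subsection{Velocity alignment}
From now on, $P_t$ is the matrix of Lemma~\ref{L-contr} with
$c_{ij}=\beta_i\phi_{ij}$. By Proposition~\ref{P-temp}, the lemma applies with
$p=h\kappa_1\beta_U$ and $q=h\beta_L\phi(x^\infty)/N$, so that $\varepsilon=b$.
The velocity equation in \eqref{short} can be written in two ways:
\begin{align}
\beta_iv_i^+&=(P_tU)_i,\label{key}\\
v_i^+&=(P_tV)_i+f_i,\qquad f_i:=\sum_j\phi_{ij}(\beta_j-\beta_i)v_j .
\label{split}
\end{align}
The first form bounds the velocities, and the second aligns them. We will use
the sum
\begin{equation}\label{geom}
h\sum_{t\ge0}(1-\varepsilon)^{\lfloor t/n\rfloor}=\frac\delta\varepsilon,
\qquad 0<\varepsilon\le1 .
\end{equation}

\begin{lemma}\label{L-bound}
For all $i$ and $t$, we have $\|v_i[t]\|\le R$.
\end{lemma}

\begin{proof}
By \eqref{key}, $u_i^+=(\beta_i^+/\beta_i)(P_tU)_i$. Dividing \eqref{beta} by
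$\beta_i$ gives $\beta_i^+/\beta_i\le1+h\kappa_2\beta_U\D(\B)$. Since $P_t$ is
stochastic,
\[
\max_i\|u_i^+\|\le e^{h\kappa_2\beta_U\D(\B)}\max_i\|u_i\| .
\]
We iterate this and use $h\sum_t\D(\B[t])\le\delta\D(\B^{in})/a$, which follows
from \eqref{EB} and \eqref{geom}. The result is $\|u_i[t]\|\le\beta_LR$, and
$\|v_i\|\le\|u_i\|/\beta_L$ finishes the proof.
\end{proof}

\begin{proposition}\label{P-vel}
At every time $t$, we have $\D(X)\le L$ and
\begin{equation}\label{EV}
\D(V)\le(1-b)^m\D(V^{in})
+2\delta\kappa_1R\,\D(\B^{in})\big((1-a)^m+m\lambda^{m-1}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $F=(f_i)$. Lemma~\ref{L-bound} gives $\|f_i\|\le h\kappa_1R\,\D(\B)$, and
hence $\D(F)\le2h\kappa_1R\,\D(\B)$. Iterating \eqref{split}, we get
\[
V[t]=P_{t-1}\cdots P_0V^{in}+\sum_{s=0}^{t-1}P_{t-1}\cdots P_{s+1}F[s].
\]
The diameter is subadditive, so Lemma~\ref{L-contr} and \eqref{EB} yield
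\begin{equation}\label{conv}
\D(V[t])\le(1-b)^{\lfloor t/n\rfloor}\D(V^{in})
+2h\kappa_1R\,\D(\B^{in})\sum_{s=0}^{t-1}
(1-b)^{\lfloor(t-1-s)/n\rfloor}(1-a)^{\lfloor s/n\rfloor}.
\end{equation}

Consider first the $mn$ terms with $s<mn$. If $k=\lfloor s/n\rfloor$, then
$t-1-s\ge(m-1-k)n$. Thus the two exponents add up to at least $m-1$, and the
term is at most $\lambda^{m-1}$. Fewer than $n$ terms remain, and each is at most
$(1-a)^m$. Since $nh=\delta$, this proves \eqref{EV}.

Finally, $\D(X[t])\le\D(X^{in})+h\sum_{\tau\ge0}\D(V[\tau])$. When \eqref{conv}
is summed over time, the convolution becomes a product of two series of the form
\eqref{geom}. Therefore
\[
\D(X[t])\le\D(X^{in})+\frac\delta b\,\D(V^{in})
+2\kappa_1R\,\D(\B^{in})\,\frac\delta b\,\frac\delta a=L.\qedhere
\]
\end{proof}

\subsection{Emergence of mono-cluster flocking}
\begin{theorem}\label{T-disc}
Let the constants be given by \eqref{ab-disc}, and suppose that \eqref{step}
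holds and $L\le x^\infty$. Then the solution of \eqref{disc} satisfies
$\D(X)\le x^\infty$, \eqref{EB} and \eqref{EV} at every time. In particular, it
exhibits mono-cluster flocking.
\end{theorem}

\begin{proof}
The cut-off solution with the same initial data satisfies \eqref{EB},
\eqref{EV} and $\D(X)\le L\le x^\infty$. Hence it is the solution of
\eqref{disc}. Flocking follows because $\D(\Theta)\le\D(\B)/\beta_L^2$.
\end{proof}

\section{Emergent dynamics of the continuous model}\label{sec4}

We now let $h\to0$ in the estimates for the cut-off model. Those estimates
require no condition on the initial data, so the case $L=x^\infty$ needs no
special care.

\begin{theorem}\label{T-cont}
Let the constants be given by \eqref{ab-cont}, and suppose that $L\le x^\infty$.
Then \eqref{cont} has a unique global solution with positive temperatures, and it
satisfies $\D(X)\le x^\infty$, \eqref{EB} and \eqref{EV} for all $t\ge0$. In
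particular, it exhibits mono-cluster flocking.
\end{theorem}

\begin{proof}
Take $h=\delta/n$, and let $a_n,b_n,R_n,L_n$ be the corresponding discrete
constants. Condition \eqref{step} holds for all large $n$, and we consider only
such $n$. Since $\binom n\gamma n^{-\gamma}\to1/\gamma!$ and
$(1-c/n)^{n-\gamma}\to e^{-c}$, we have
\[
(a_n,b_n,R_n,L_n)\to(a,b,R,L).
\]
Let $\hat G$ be the cut-off vector field. Let $y_n$ be the piecewise linear
function whose value at time $kh$ is the $k$-th iterate of the discrete cut-off
model. Then
\begin{equation}\label{polygon}
y_n(t)=y^{in}+\int_0^t\hat G\big(y_n(h\lfloor s/h\rfloor)\big)\,ds .
\end{equation}
By Proposition~\ref{P-temp} and Lemma~\ref{L-bound}, each $y_n$ stays in the
closed convex set
\[
\Big\{(X,V,\Theta):\ \|v_i\|\le\sup_nR_n,\quad
1/\beta_U\le\theta_i\le1/\beta_L\ \text{ for all } i\Big\},
\]
on which $\hat G$ is bounded and Lipschitz continuous. Thus the $y_n$ are
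uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges
locally uniformly on $[0,\infty)$ to some $y$. Passing to the limit in
\eqref{polygon} shows that $\dot y=\hat G(y)$ and $y(0)=y^{in}$.

Fix $t\ge0$ and put $k=\lfloor t/h\rfloor=\lfloor nt/\delta\rfloor$. Along the
subsequence, $y_n(kh)\to y(t)$, while
$\lfloor k/n\rfloor=\lfloor t/\delta\rfloor=m$ does not depend on $n$. Apply
Propositions \ref{P-temp} and \ref{P-vel} at step $k$ and let $n\to\infty$. We
find that $y(t)$ satisfies \eqref{EB}, \eqref{EV} and $\D(X)\le L\le x^\infty$.
Hence $y$ solves \eqref{cont}. It is the only solution because $G$ is locally
Lipschitz where the temperatures are positive. As before, flocking follows from
$\D(\Theta)\le\D(\B)/\beta_L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-DHK}]
Since $N\ge2$, we have $2\le\sqrt2N$, and so
$2/(ab)\le\sqrt2N/\min\{a,b\}^2$. Thus \eqref{old} implies $L\le x^\infty$, and
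\eqref{EV} implies the velocity estimate of Theorem~\ref{T-DHK}. In the discrete
case, the restriction on $h$ gives $h\kappa_2\beta_U^2\le1$ and
$h\kappa_1\beta_U\le\beta_L/(2\beta_U)\le1$, as required in \eqref{step}. Now
apply Theorems \ref{T-disc} and \ref{T-cont}.
\end{proof}

\section{Conclusion}\label{sec5}
Both flocking theorems of \cite{DHK} follow from one contraction lemma applied
to the discrete model with cut-off weights. The argument also improves the
constants. In \eqref{old}, the factor $\sqrt2N/\min\{a,b\}^2+2/a$ is replaced by
$2/(ab)$. In the velocity estimate, $\sqrt2N$ is replaced by $2$. The restriction
$h\le\beta_L/(2\kappa_1\beta_U^2)$ is relaxed to $h\le1/(\kappa_1\beta_U)$. The
bound $R$ is unchanged and grows exponentially with $\zeta(x^\infty)^{-\gamma}$.
We have not examined whether this dependence can be improved.

\end{document}
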